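\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{PERTURBATION OF DOMAIN: OPTIMAL BOUNDS AND EXACT RATES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Riemannian manifold satisfies a Hardy inequality with constant $c$. Davies (for $c\geq2$) and Mason (for $c\geq1$) showed that removing a boundary layer of width $\ep$ moves each Dirichlet eigenvalue by $O(\ep^{2/c})$. We find the best possible upper bound for every $c>0$, every $\ep$ and every eigenvalue, and construct surfaces which show that it cannot be lowered. We also prove that the Hardy inequality alone forces the shift, divided by $\ep^{2/c}$, to converge, and we identify the limit. For the singular metrics studied by Mason the limit is never zero. For Euclidean domains with $c>2$, on the other hand, the power $2/c$ can always be increased.
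\end{abstract}
\subjclass{35P15, 47A75, 58J50}
\keywords{Hardy inequality, boundary decay, spectral convergence, Hadamard formula, singular Riemannian metric}
\maketitle

\section{Introduction}

In the paper {\em Perturbation of Domain: Singular Riemannian Metrics}, \cite{M1}, Mason estimated how far the Dirichlet eigenvalues of an incomplete manifold move when a thin layer along its boundary is removed. His motivating examples come from Davies \cite{RMFB}. They are smooth Euclidean domains whose metric is multiplied by a negative power of the distance to the boundary, and they serve as models for regions with fractal boundary.

The problem makes sense on any Riemannian manifold $\Omega$. Let $d$ be the distance to the boundary, put $\Omega_\ep:=\{d>\ep\}$, and write $\lambda_n\leq\lambda_{n,\ep}$ for the $n$th Dirichlet eigenvalues of $\Omega$ and $\Omega_\ep$. One wants to control their difference knowing only that the Dirichlet Laplacian $H_D$ satisfies
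\begin{equation}\label{HI}
d^{-2}\leq c^2(H_D+a)
\end{equation}
in the sense of quadratic forms.

This approach goes back to Davies \cite{D93}. Pang \cite{P97} obtained the rate $\ep^{1/2}$ for the bottom eigenvalue of a simply connected plane domain by other means. Davies \cite{SBEO} then proved that
\begin{equation}\label{old}
\lambda_{n,\ep}-\lambda_n\leq c_n\ep^{2/c}
\end{equation}
for $c\geq2$, and the main theorem of \cite{M1} extends this to $c\geq1$. Both proofs take fractional powers of (\ref{HI}), and this is what restricts $c$. The power was shown to be attained for a disc with a singular metric in \cite{M1,M2}. The method has been carried over to operators of fourth order \cite{Ba} and to outer perturbations \cite{CGI}, but we know of no later improvement of (\ref{old}) itself. Exact asymptotics are known under geometric hypotheses: Hadamard's formula covers smooth boundaries, and \cite{Co,AFHL} express the effect of small holes through a capacity.

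In Theorem \ref{thm:main} we prove that for every $c>0$
\begin{equation}\label{new}
\lambda_{n,\ep}+a\leq(\lambda_n+a)\,\Phi_c\big(\ep\sqrt{\lambda_n+a}\big),
\end{equation}
where $\Phi_c$ is defined by a first order differential inequality. We have no closed formula for $\Phi_c$, but explicit bounds for it give
\begin{equation}\label{explicit}
\lambda_{n,\ep}-\lambda_n\leq\frac{4\tau}{(1-\tau)^2}(\lambda_n+a)
\quad\text{if}\quad
\tau:=\Big(\frac{ec\,\ep}{2}\sqrt{\lambda_n+a}\Big)^{2/c}<1 .
\end{equation}
In Theorem \ref{thm:limit} we show, with no further hypothesis, that $\ep^{-2/c}(\lambda_{n,\ep}-\lambda_n)$ converges. For a simple eigenvalue with normalised eigenfunction $u$ the limit is
\begin{equation}\label{B}
B(u):=\frac4c\Big(1+\frac1c\Big)\lim_{\ep\to0}\ep^{-2-2/c}\int_{\{d<\ep\}}u^2 .
\end{equation}
The existence of this second limit is part of the result. Thus Hadamard's formula survives without any regularity of the boundary.

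The limit may vanish, and we decide whether it does in the two cases of most interest. For Euclidean domains with $c>2$, Theorem \ref{thm:euclid} replaces $2/c$ in (\ref{old}) by $2/c+\delta$, where $\delta>0$ depends only on $c$ and the dimension; the proof gives no value for $\delta$. For the singular metrics, Corollary \ref{cor:model} shows that the limit is positive for every domain and every $n$.

Finally, in section \ref{sec:rot} we construct surfaces of revolution which show that $\Phi_c$ cannot be lowered at any point, for any $c$, $a$ and $n$.

The proof of (\ref{new}) uses no boundary decay estimates. It combines the IMS localisation formula \cite[Theorem 3.2]{CFKS} with a partition of unity for which the Hardy inequality pays for the localisation error. The other theorems start from the weight used in \cite{SBEO} and exploit the non-negative term that is discarded there.

\section{The Basic Model}

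\subsection{The Laplacian}

Let $\Omega$ be a manifold without boundary, not necessarily connected, with a continuous Riemannian metric. Functions are real valued, and integrals and norms use the Riemannian volume unless we say otherwise. The operator $H_D$ is associated with the form $\int|\nabla f|^2$ on $\W:=W^{1,2}_0(\Omega)$. The function $d$ may be any positive, locally Lipschitz function with $|\nabla d|\leq1$. We put $\W_\ep:=W^{1,2}_0(\Omega_\ep)$, and $\lambda_n$, $\lambda_{n,\ep}$ denote the min-max values on $\W$, $\W_\ep$. The spectrum need not be discrete. By monotonicity, our upper bounds also hold for every open set between $\Omega_\ep$ and $\Omega$.

Throughout, $c>0$, $a\geq0$, $\nu:=1/c$ and
\[
A(f,g):=\int(\nabla f\cdot\nabla g+afg),\qquad D(f,g):=A(f,g)-\nu^2\int\frac{fg}{d^2}.
\]
We write $A(f)$ for $A(f,f)$, and likewise for other forms. The standing assumption (\ref{HI}) says that $D\geq0$ on $\W$.

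By a {\em multiplier} we mean $\psi(d)$, with $\psi$ bounded and Lipschitz on $(0,\infty)$. It acts boundedly on $\W$, and maps $\W$ into $\W_\ep$ if $\psi=0$ on $(0,\ep]$. Recall that $\nabla d=0$ a.e.\ on the inverse image under $d$ of a null set, so the chain rule applies. For multipliers $v,w$ and $f\in\W$, expanding the gradients gives
\begin{equation}\label{prod}
A(vf,wf)=A(f,vwf)+\int(\nabla v\cdot\nabla w)f^2 .
\end{equation}
The IMS formula follows:
\begin{equation}\label{IMS}
A(f\sin\Theta)+A(f\cos\Theta)=A(f)+\int|\nabla\Theta|^2f^2 .
\end{equation}
We also use Jacobi's identity. In Euclidean space, for positive $\rho\in C^1$ and $\phi\in C^2$ and compactly supported $f$,
\begin{equation}\label{jacobi}
\int|\nabla f|^2\rho=\int\phi^2|\nabla(f/\phi)|^2\rho-\int\frac{\dv(\rho\nabla\phi)}{\phi}f^2 .
\end{equation}

\subsection{Singular Metrics}\label{sec:model}

Let $\Omega\subset\R^N$, $N\geq2$, be a bounded connected open set with $C^2$ boundary. Let $\sigma$ be the Euclidean distance to $\partial\Omega$, and give $\Omega$ the metric $\sigma^{-2\gamma}|dx|^2$, where $0\leq\gamma<1$. A subscript $E$ marks Euclidean quantities. With
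\[
k:=1+(N-2)\gamma
\]
the volume element is $\sigma^{-N\gamma}dx$ and the form is $\int|\nabla_Ef|^2\sigma^{1-k}dx$. The distance to the boundary is $d=\sigma^{1-\gamma}/(1-\gamma)$, as in \cite[Section 3]{M1}: this function has gradient of length one, and it is the length of a shortest Euclidean segment to $\partial\Omega$.

The next lemma and the idea of its proof are in \cite[Section 4]{M1} for $\gamma<1/N$, which corresponds to $1<c\leq2$. The full range of $\gamma$ produces every $c\in(0,2]$.

\begin{lemma}\label{lem:hardy}
Inequality (\ref{HI}) holds with $c=2(1-\gamma)/k$ and some $a$, and $H_D$ has compact resolvent.
\end{lemma}

\begin{proof}
In a collar of the boundary $\sigma$ is $C^2$ with bounded second derivatives. There $\phi:=\sigma^{k/2}-\sigma^{(k+1)/2}$ satisfies
\[
-\sigma^{k-1}\dv_E(\sigma^{1-k}\nabla_E\phi)-\frac{k^2\phi}{4\sigma^2}=\frac14\sigma^{(k-3)/2}+O(\sigma^{k/2-1}),
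\]
which is positive if the collar is thin. By (\ref{jacobi}), inequality (\ref{HI}) holds with $a=0$ for functions supported in the collar. Now use (\ref{IMS}) with $\Theta=0$ near $\partial\Omega$ and $\Theta=\pi/2$ off a smaller collar. Compactness follows from (\ref{HI}) and Rellich's theorem, since the sets $\{d\geq\ep\}$ are compact.
\end{proof}

\section{Boundary Perturbation}

We return to the general setting.

\begin{definition}
For $\Lambda>1$ put
\[
G(x,\theta):=\Lambda\sin^2\theta+\nu^2x^{-2}\cos^2\theta-1 .
\]
We call $\Lambda$ {\em admissible} for $s>0$ if there is a Lipschitz function $\theta:(0,\infty)\to[0,\pi/2]$ such that
\begin{equation}\label{adm}
\theta=0\text{ on }(0,s],\qquad\theta'(x)^2\leq G(x,\theta(x))\text{ a.e.}
\end{equation}
We define $\Phi_c(s)$ to be the infimum of the admissible $\Lambda$.
\end{definition}

\begin{lemma}\label{lem:Phi}
Any $\theta$ satisfying (\ref{adm}) is bounded away from zero on $[x_0,\infty)$ for some $x_0<\nu$. In particular $\Phi_c(s)=\infty$ if $cs\geq1$. If $cs<1$ and $0<y<1$ then
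\[
\frac{1-y}{\sinh^2(\nu J(cs\sqrt y))}\leq\Phi_c(s)-1\leq\frac1{\sinh^2(\nu J(cs))},
\]
where $J(t):=\int_t^1(z^{-2}-1)^{1/2}dz$.
\end{lemma}

\begin{proof}
By continuity $G(x,\theta(x))\geq0$ for all $x$, so $\Lambda\sin^2\theta\geq1-\nu^2/x^2$. A Lipschitz function with this property cannot vanish at $x=\nu$, and the first claim follows.

Where $\theta<\pi/2$ put $\sinh S=\tan\theta$. The inequality in (\ref{adm}) becomes
\[
S'^2\leq(\Lambda-1)\sinh^2S+\nu^2x^{-2}-1 .
\]
For the upper bound take $S'=(\nu^2x^{-2}-1)^{1/2}$ on $(s,\nu)$ and $S'=0$ elsewhere. Then $S(\nu)=\nu J(cs)$, and it suffices that $(\Lambda-1)\sinh^2S(\nu)\geq1$.

For the lower bound let $x_1$ be the first point at which $(\Lambda-1)\tan^2\theta=1-y$. Since $G\geq0$ we have $x_1\leq\nu/\sqrt y$. On $(s,x_1)$ we have $S'^2\leq\nu^2x^{-2}-y$, and hence $S(x_1)\leq\nu J(cs\sqrt y)$.
\end{proof}

The function $J(t)+\log t$ is increasing and tends to $\log(2/e)$ as $t\to0$. So with $\tau=(ecs/2)^{2/c}$ we have $\Phi_c(s)-1\leq4\tau/(1-\tau)^2$ whenever $\tau<1$. The choice $y=\nu/(1+\nu)$ shows that, as $s\to0$, this overestimates $\Phi_c(s)-1$ by a factor of at most $e(1+\nu)+o(1)$.

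\begin{theorem}\label{thm:main}
Let (\ref{HI}) hold for some $c>0$. Then (\ref{new}) and (\ref{explicit}) hold for every $\ep>0$ and every $n$ with $\lambda_n+a>0$.
\end{theorem}

\begin{proof}
Put $E:=\lambda_n+a$. Let $\Lambda$ and $\theta$ satisfy (\ref{adm}) with $s=\ep\sqrt E$, and put $\Theta:=\theta(\sqrt E\,d)$. Then
\[
|\nabla\Theta|^2\leq\Lambda E\sin^2\Theta+\nu^2d^{-2}\cos^2\Theta-E .
\]
Insert this in (\ref{IMS}) and apply (\ref{HI}) to $f\cos\Theta$. For every $f\in\W$ we obtain $f\sin\Theta\in\W_\ep$ and
\begin{equation}\label{key}
A(f\sin\Theta)-\Lambda E\|f\sin\Theta\|^2\leq A(f)-E\|f\|^2 .
\end{equation}
Given $\eta>0$, choose an $n$-dimensional subspace on which $A(f)\leq(E+\eta)\|f\|^2$. On it (\ref{HI}) gives
\[
\int_{\{\sqrt E d<x_0\}}f^2\leq\frac{x_0^2}{\nu^2}\,\frac{E+\eta}{E}\,\|f\|^2 ,
\]
with $x_0<\nu$ as in Lemma \ref{lem:Phi}. Hence $\|f\sin\Theta\|^2\geq\kappa\|f\|^2$, where $\kappa>0$ is independent of $\eta$ for small $\eta$. The functions $f\sin\Theta$ therefore form an $n$-dimensional subspace of $\W_\ep$, and (\ref{key}) gives $\lambda_{n,\ep}+a\leq\Lambda E+\eta/\kappa$. Let $\eta\to0$ and take the infimum over $\Lambda$.
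\end{proof}

\section{Boundary Decay}\label{sec:decay}

In this section and the next two we increase $a$ so that $a\geq1$; the conclusions do not involve $a$. Let $u$ be an eigenfunction of $H_D$ with eigenvalue $\lambda$, and put
\[
E:=\lambda+a,\qquad q(g,h):=A(g,h)-E\langle g,h\rangle,\qquad f:=d^{-\nu}u,\qquad t:=-\log d .
\]
Although $f$ need not lie in $\W$, the integrals defining $D(f,h)$ converge if $h\in\W$ vanishes on some set $\{d<\ep\}$.

\begin{definition}
We denote by $P$ and $P_1$ the measures on $\R$ which are the images under $t$ of $d^{-2}f^2\,{\rm d}vol$ and $|\nabla d|^2d^{-2}f^2\,{\rm d}vol$. We put $M:=Ee^{-2t}P-\nu^2(P-P_1)$.
\end{definition}

If $\eta,\zeta$ are compactly supported Lipschitz functions of $t$, then (\ref{prod}) with the multipliers $\eta d^{-\nu}$ and $\zeta d^{-\nu}$ gives
\begin{equation}\label{Dform}
D(\eta f,\zeta f)=\int\big(\eta'\zeta'+\nu(\eta\zeta)'\big)\,dP_1+\int\eta\zeta\,dM .
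\end{equation}

\begin{lemma}\label{lem:apriori}
We have $f\in L^2$, the measures $P-P_1$ and $|M|$ are finite, and $\sup_TP([T,T+1])<\infty$.
\end{lemma}

\begin{proof}
As in \cite{SBEO}, let $w:=\max(d,\ep)^{-\nu}$. Put $Z(\ep):=\|wu\|^2$. By (\ref{prod}), the inequality $D(wu)\geq0$ reads
\[
\ep^{-2\nu}\int_{\{d\leq\ep\}}\frac{u^2}{d^2}+\int_{\{d>\ep\}}(1-|\nabla d|^2)\frac{f^2}{d^2}\leq c^2EZ(\ep).
\]
The function $Z$ is decreasing and locally Lipschitz, and a.e.
\[
-Z'(\ep)=2\nu\ep^{-2\nu-1}\int_{\{d<\ep\}}u^2\leq2cE\ep Z(\ep).
\]
So $Z$ is bounded, and all the claims follow from the first display.
\end{proof}

For $L\geq1$ let $K_L(t):=\frac\pi{2L}\sin(\pi t/L)$ on $[0,L]$ and $K_L:=0$ elsewhere, so that $\int K_L=1$. Put $m_L(T):=\int K_L(t-T)\,dP_1(t)$. These averages are bounded. The next lemma says that $f$ almost solves the equation associated with $D$ near the boundary.

\begin{lemma}\label{lem:null}
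The limit $\beta:=\lim_{L,T\to\infty}m_L(T)$ exists. Moreover there is a function $\kappa(\delta)$, tending to zero with $\delta$, such that
\[
|D(f,h)|\leq\kappa(\delta)D(h)^{1/2}
\]
whenever $\delta$ is small and $h\in\W$ vanishes outside $\{\ep\leq d\leq\delta\}$ for some $\ep>0$.
\end{lemma}

\begin{proof}
Let $T_1+L_1\leq T_2$. Define $\eta$ to be $\sin(\pi(t-T_1)/2L_1)$ on $[T_1,T_1+L_1]$, $1$ on $[T_1+L_1,T_2]$, $\cos(\pi(t-T_2)/2L_2)$ on $[T_2,T_2+L_2]$, and $0$ elsewhere. By (\ref{Dform}) and Lemma \ref{lem:apriori},
\[
0\leq D(\eta f)\leq\nu\big(m_{L_1}(T_1)-m_{L_2}(T_2)\big)+\frac C{L_1}+\frac C{L_2}+|M|([T_1,\infty)).
\]
Letting first $L_2,T_2\to\infty$ and then $L_1,T_1\to\infty$ gives $\limsup m\leq\liminf m$.

Now take $L_1=T_1=\frac12\log(1/\delta)$. For large $T_2$ we have $D(f,h)=D(\eta f,h)$. Apply the Cauchy--Schwarz inequality for $D$ and let $L_2,T_2\to\infty$. This proves the second claim with
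\[
\kappa(\delta)^2=\nu|m_{L_1}(T_1)-\beta|+C/L_1+|M|([T_1,\infty)).\qedhere
\]
\end{proof}

\begin{definition}
We define the cut-off function $\mu:=\big(1-(\ep/d)^{2\nu}\big)_+$.
\end{definition}

\begin{theorem}\label{thm:decay}
The limit $B(u)$ in (\ref{B}) exists and is finite. As $\ep\to0$,
\begin{enumerate}
\item $q(\mu u)=\int|\nabla\mu|^2u^2=(B(u)+o(1))\,\ep^{2\nu}$,
\item $|q(\mu u,h)|\leq o(\ep^\nu)A(h)^{1/2}$, uniformly for $h\in\W_\ep$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\zeta$ be Lipschitz with compact support and put $h:=\zeta(t-T)f$. By (\ref{Dform}), as $T\to\infty$,
\[
D(h)=O(1),\qquad D(f,h)=\nu\int\zeta'(t-T)\,dP_1+o(1).
\]
Lemma \ref{lem:null} gives $\int\zeta'(t-T)\,dP_1\to0$. Given $\psi\in C_c(\R)$, apply this with $\zeta'=\psi-(\int\psi)K_L$ and then let $L\to\infty$. The result is
\[
\int\psi(t-T)\,dP_1\to\beta\int\psi\,dt .
\]
By Lemma \ref{lem:apriori} this remains true for $P$, and for piecewise continuous $\psi$ of exponential decay. Taking $T=\log(1/\ep)$ we find
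\begin{align*}
\ep^{-2-2\nu}\int_{\{d<\ep\}}u^2&=\int_{\{t>T\}}e^{-(2+2\nu)(t-T)}dP\to\frac\beta{2+2\nu},\\
\ep^{-2\nu}\int|\nabla\mu|^2u^2&=4\nu^2\int_{\{t<T\}}e^{2\nu(t-T)}dP_1\to2\nu\beta .
\end{align*}
So $B(u)=2\nu\beta$, and (1) follows from (\ref{prod}).

For (2) put $w:=d^{-\nu}$ and $\ell(h):=q(w^2u,h)$, so that $q(\mu u,h)=-\ep^{2\nu}\ell(h)$. Expanding the gradients gives
\[
q(w^2u,h)+q(u,w^2h)=2q(wu,wh)-2\int|\nabla w|^2uh .
\]
Since $q(u,\cdot)=0$, this says that
\[
\ell(h)=2D(f,wh)-2E\int f\,wh+2\nu^2\int(1-|\nabla d|^2)\frac{f\,wh}{d^2}.
\]
Suppose first that $h$ vanishes outside $\{\ep\leq d\leq\delta\}$. By (\ref{HI}), $D(wh)^{1/2}$ and $\|wh/d\|$ are at most $C\ep^{-\nu}A(h)^{1/2}$. By Lemmas \ref{lem:apriori} and \ref{lem:null} the three terms are then bounded by $C\ep^{-\nu}A(h)^{1/2}$ times
\[
\kappa(\delta),\qquad\delta\|f\|,\qquad(P-P_1)\big([\log(1/\delta),\infty)\big)^{1/2}
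\]
respectively. Let $\kappa_1(\delta)$ be their sum, which tends to zero with $\delta$.

In general write $h=\chi h+(1-\chi)h$, where $\chi:=\min\{1,(2-2d/\delta)_+\}$. By (\ref{HI}) we have $A(\chi h)\leq CA(h)$ uniformly in $\delta$. Also $|\ell((1-\chi)h)|\leq C_\delta A(h)^{1/2}$. Hence
\[
|q(\mu u,h)|\leq\big(C\kappa_1(\delta)\ep^\nu+C_\delta\ep^{2\nu}\big)A(h)^{1/2}.
\]
Let $\ep\to0$ and then $\delta\to0$.
\end{proof}

\section{The Asymptotic Formula}

On a finite-dimensional eigenspace $B$ is a limit of non-negative quadratic forms, so it is one itself. The error terms in Theorem \ref{thm:decay} are uniform on the unit sphere of such a space.

\begin{theorem}\label{thm:limit}
Let (\ref{HI}) hold for some $c>0$. Let $\lambda=\lambda_{n+1}=\dots=\lambda_{n+r}$, $n\geq0$, be an eigenvalue of multiplicity $r$ below the essential spectrum. Let $b_1\leq\dots\leq b_r$ be the eigenvalues of the form $B$ on its eigenspace $\cN$. Then for $1\leq j\leq r$
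\[
\lambda_{n+j,\ep}=\lambda+b_j\ep^{2/c}+o(\ep^{2/c})\quad\text{as }\ep\to0 .
\]
\end{theorem}

\begin{proof}
Let $u_1,\dots,u_{n+r}$ be orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_{n+r}$, chosen so that the $u_{n+i}$ diagonalise $B$ with $B(u_{n+i})=b_i$. Below, $\kappa>0$ depends only on $\lambda$, $a$ and the gaps on either side of $\lambda$.

For the upper bound let $g=v+u$, with $v\in{\rm span}\{u_1,\dots,u_n\}$ and $u\in{\rm span}\{u_{n+1},\dots,u_{n+j}\}$. By (\ref{prod}),
\[
q(\mu g)=q(v)-\langle(H_D-\lambda)v,(1-\mu^2)g\rangle+\int|\nabla\mu|^2g^2 .
\]
We have $0\leq1-\mu^2\leq2(\ep/d)^{2\nu}$ and $d^{-\nu}u_i\in L^2$. Together with Theorem \ref{thm:decay}(1) for each $u_i$, this gives
\begin{align*}
q(\mu g)&\leq-\kappa\|v\|^2+C\ep^{2\nu}\|v\|\|g\|+(b_j+o(1))\ep^{2\nu}\|u\|^2\\
&\leq(b_j+o(1))\ep^{2\nu}\|g\|^2 .
\end{align*}
Since $\|\mu g\|=(1+o(1))\|g\|$, the min-max principle gives the upper bound.

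For the lower bound let $\Pi$ be the orthogonal projection onto $\cN$. The map $u\mapsto\Pi\mu u$ on $\cN$ tends to the identity. So for small $\ep$ each $g\in\W_\ep$ can be written uniquely as $g=\mu u+h$ with $u\in\cN$, $h\in\W_\ep$ and $h\perp\cN$, and then $\|u\|\leq2\|g\|$. Impose the $n+j-1$ linear conditions
\[
h\perp u_1,\dots,u_n,\qquad u\perp u_{n+1},\dots,u_{n+j-1}.
\]
Then $q(h)\geq\kappa A(h)$, and Theorem \ref{thm:decay} gives
\[
q(g)=q(\mu u)+2q(\mu u,h)+q(h)\geq(b_j-o(1))\ep^{2\nu}\|u\|^2+\tfrac\kappa2\|h\|^2 .
\]
Also $\|g\|^2\leq(1+\ep^\nu)\|u\|^2+(1+\ep^{-\nu})\|h\|^2$. Hence $q(g)\geq(b_j-o(1))\ep^{2\nu}\|g\|^2$ on a subspace of $\W_\ep$ of codimension at most $n+j-1$, as required.
\end{proof}

\section{Euclidean Domains}

Now let $\Omega$ be a proper open subset of $\R^N$ with the Euclidean metric, and let $d$ be the distance to its complement. The example given in \cite{SBEO} for the sharpness of the decay estimates when $c>2$ is a weighted half-line. We show that Euclidean domains behave differently. The idea of deducing flatness from the proximity of a harmonic function to a power of the distance is familiar from David and Mayboroda \cite{DM}.

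We consider positive solutions of
\begin{equation}\label{phi}
\Delta\phi+(\nu^2d^{-2}-a)\phi=0 ,
\end{equation}
which are $C^2$ by Schauder's estimates. They have the following compactness property. Let $\phi_j$ solve (\ref{phi}) on $\Omega_j$, with $d_j(0)=\phi_j(0)=1$, $\nu_j\to\nu$ and $a_j\to0$. By the Arzel\`a--Ascoli theorem, a subsequence of the $d_j$ converges locally uniformly to the distance $d$ from a closed set. Let $U$ be the component of $\{d>0\}$ containing $0$. By Harnack's inequality and interior estimates, a further subsequence of the $\phi_j$ converges locally uniformly on $U$ to a positive solution with $a=0$.

\begin{lemma}\label{lem:rigid}
Suppose that on a proper open set $U\subset\R^N$ there is a positive solution $\phi$ of (\ref{phi}) with $a=0$ such that $u:=d^\nu\phi$ is harmonic. Then $2\nu$ is an integer.
\end{lemma}

\begin{proof}
The function $d=(u/\phi)^{1/\nu}$ is $C^2$ and $|\nabla d|=1$. So the integral curves of $\nabla d$ are straight lines along which $d$ grows at unit speed, and they exist for all positive time. Hence for $x\in U$ and $s>0$ the ball with centre $x+s\nabla d(x)$ and radius $d(x)+s$ lies in $U$. The union of these balls is an open half-space containing $x$. It follows that $K:=\R^N\setminus U$ is convex.

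If $K$ has interior, dilate about a boundary point touched by a ball inside $K$. Otherwise dilate about a point of its relative interior. The dilates converge to a half-space or to an affine subspace, and by the compactness property the hypothesis passes to the limit. We may therefore assume that $d=r:=|y|$, where $x=(y,z)\in\R^m\times\R^{N-m}$, with $y>0$ if $m=1$.

Substituting $\phi=r^{-\nu}u$ in (\ref{phi}) gives $r\partial_ru=\alpha u$ with $\alpha=\nu+1-m/2$. So $u=r^\alpha\psi(\omega,z)$, where $\omega=y/r$ and $\psi>0$. As $u$ is harmonic,
\[
\alpha(\alpha+m-2)\psi+\Delta_\omega\psi+r^2\Delta_z\psi=0 .
\]
Let $r\to0$ and integrate over $\omega$. We obtain $0=\alpha(\alpha+m-2)=\nu^2-(m-2)^2/4$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $I\subset(0,\infty)$ be compact and contain no multiple of $\frac12$. There is $R=R(N,I)\geq2$ with the following property. Let $\nu\in I$, let $\phi>0$ solve (\ref{phi}), let $-\Delta u=\lambda u$ in $\Omega$, and put $f=d^{-\nu}u$. If $x\in\Omega$ and $r:=d(x)$ satisfies $(a+|\lambda|)r^2\leq1/R$, then
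\[
\int_{\{|y-x|<r/2\}}\frac{f^2}{d^2}\,dy\leq R\int_{\{|y-x|<Rr,\ d(y)>r/R\}}\phi^2|\nabla(f/\phi)|^2\,dy .
\]
\end{lemma}

\begin{proof}
Otherwise there is a counterexample for each $R=j$. Translate, dilate and normalise so that $x=0$, $r=1$, $\phi_j(0)=1$ and the left side equals $1$. Pass to a limit $\nu,U,\phi$ as above. Then $\nabla(f_j/\phi_j)\to0$ in $L^2_{\rm loc}(U)$. By Poincar\'e's inequality a subsequence of $f_j/\phi_j$ converges in $L^2_{\rm loc}(U)$ to a non-zero constant. Thus $u_j$ converges to a non-zero multiple of $d^\nu\phi$. This function is harmonic, because the rescaled values of $\lambda$ tend to zero. That contradicts Lemma \ref{lem:rigid}.
\end{proof}

\begin{theorem}\label{thm:euclid}
Let $c_0>0$ be such that $2/c_0$ is not an integer, for example any $c_0>2$. Suppose that for every $c>c_0$ the set $\Omega\subset\R^N$ satisfies (\ref{HI}) with some $a$. There is $\delta=\delta(N,c_0)>0$ such that every eigenvalue below the essential spectrum satisfies
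\[
\lambda_{n,\ep}-\lambda_n=O(\ep^{2/c_0+\delta}).
\]
\end{theorem}

\begin{proof}
Fix an interval $I$ centred at $1/c_0$ as in Lemma \ref{lem:local}, and take $\nu\in I$ with $\nu<1/c_0$. By the Agmon--Allegretto--Piepenbrink theorem \cite{Ag}, a Schr\"odinger operator with locally bounded potential which is non-negative on $C_c^\infty(\Omega)$ annihilates a positive function. So (\ref{phi}) has a positive solution. By (\ref{jacobi}) and Fatou's lemma, $\int\phi^2|\nabla(h/\phi)|^2\leq D(h)$ for $h\in\W$.

Let $u$ be an eigenfunction and use the notation of section \ref{sec:decay}. Here $P=P_1$. Apply (\ref{Dform}) to the piecewise linear $\eta$ which rises from $0$ to $1$ on $[T-1,T]$ and falls back to $0$ on $[T_2,T_2+L]$. Letting $T_2,L\to\infty$ and using Lemma \ref{lem:apriori} we get
\begin{equation}\label{cacc}
\int_{\{t\geq T\}}\phi^2|\nabla(f/\phi)|^2\leq(1+2\nu)P([T-1,T])+Ce^{-2T}.
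\end{equation}

Next let $T$ be large and $\rho:=e^{-T}/(R+1)$. Integrate the inequality of Lemma \ref{lem:local} against $d(x)^{-N}dx$ over $\{d(x)\leq\rho\}$. On the left, a point $y$ with $d(y)\leq\rho/2$ is counted for all $x$ with $|x-y|<d(y)/3$, so it has weight bounded below. On the right, $y$ is counted only if $d(y)\leq(R+1)d(x)$ and $|x-y|<R^2d(y)$, so it has bounded weight and lies in $\{t\geq T\}$. Put $p(T):=P([T,\infty))$ and $l:=\log(2R+2)$. With (\ref{cacc}) we conclude that $p$ is finite and that
\[
p(T+l)\leq C_0\big(p(T-1)-p(T+l)\big)+Ce^{-2T},
\]
where $C_0$ depends only on $N$ and $I$. Thus
\[
p(T+l)\leq\frac{C_0}{1+C_0}\,p(T-1)+Ce^{-2T}.
\]
Iteration gives $p(T)=O(e^{-2\delta T})$ for some $\delta=\delta(N,I)\in(0,1)$. Therefore
\[
\int_{\{d\leq\ep\}}u^2\leq\ep^{2+2\nu}p(\log(1/\ep))=O(\ep^{2+2\nu+2\delta}).
\]

Finally let $\chi:=\min\{1,(d/\ep-1)_+\}$, and let $g$ lie in the span of the first $n$ eigenfunctions $u_i$. By (\ref{prod}), for $\ep\leq1$,
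\[
A(\chi g)-(\lambda_n+a)\|\chi g\|^2\leq C\ep^{-2}\|g\|^2\sum_{i\leq n}\int_{\{d\leq2\ep\}}u_i^2 .
\]
Since $\|\chi g\|=(1+o(1))\|g\|$, we have $\lambda_{n,\ep}-\lambda_n=O(\ep^{2\nu+2\delta})$. It remains to choose $\nu$ within $\delta/2$ of $1/c_0$.
\end{proof}

\begin{remark}
Proper simply connected plane domains satisfy (\ref{HI}) with $c=4$ and $a=0$, by \cite{An}. So for bounded ones the rate $\ep^{1/2}$ of \cite{P97,SBEO} can be replaced by $\ep^{1/2+\delta}$ with an absolute $\delta>0$. At $c_0=2$ no gain is possible, by the case $\gamma=0$ of the next section.
\end{remark}

\section{Singular Riemannian Metrics}

We now take $\Omega$, $\gamma$ and $k$ as in section \ref{sec:model}, and $c=2(1-\gamma)/k$. We show that $B$ is positive definite, using Almgren's frequency function in the manner of \cite{GL}, with the level sets of $\sigma$ in place of spheres. We write $\int_s$ for the Euclidean surface integral over $\{\sigma=s\}$.

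\begin{theorem}\label{thm:positive}
For every eigenfunction $u\neq0$ the limit
\[
\Gamma(u):=\lim_{s\to0}s^{-2k}\int_su^2
\]
exists and lies in $(0,\infty)$, and $B(u)=k(1-\gamma)^{2/c}\,\Gamma(u)$.
\end{theorem}

\begin{proof}
All gradients in this proof are Euclidean. The equation is
\[
-\dv(\sigma^{1-k}\nabla u)=\lambda\sigma^{1-k-2\gamma}u ,
\]
and $u$ is $C^2$ in a collar $\{\sigma\leq s_0\}$. Put $u_\sigma:=\nabla\sigma\cdot\nabla u$ and
\begin{gather*}
h:=s^{-k}\int_su^2,\qquad I:=s^{1-k}\int_suu_\sigma,\\
R:=s^{2-k}\int_su_\sigma^2,\qquad T:=s^{2-k}\int_s(|\nabla u|^2-u_\sigma^2).
\end{gather*}
Note that $I^2\leq hR$. Let a dot denote $s\,d/ds$, and let $\delta:=\min(1,2-2\gamma)$. Apply the divergence theorem between two level sets to the fields $u^2\nabla\sigma$, $\sigma^{1-k}u\nabla u$ and $\sigma^{2-k}(2u_\sigma\nabla u-|\nabla u|^2\nabla\sigma)$. Since $\nabla^2\sigma$ is bounded, this gives
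\begin{align*}
\dot h&=2I-kh+O(s)h,\\
\dot I&=R+T+O(s^\delta)h,\\
\dot R-\dot T&=k(R+T)-2T+O(s^\delta)(R+T+h).
\end{align*}

Let $\cE(s):=\int_0^s(R+T)\,dx/x$ and $\cT(s):=\int_0^sT\,dx/x$. Thus $\cE(s)$ is the energy of $u$ in $\{\sigma<s\}$, which is finite. It is positive by the unique continuation theorem \cite{Ar}: a solution of $|\Delta u|\leq C(|\nabla u|+|u|)$, with $C$ locally bounded, which vanishes on an open subset of a connected set vanishes identically. The Cauchy--Schwarz inequality along the normals gives $h\leq C\cE$, first for test functions and then by density for $u$. So $h$, $I$, $R$ and $T$ tend to zero along some sequence $s\to0$. Integrating the last two equations from $0$ we get, after decreasing $s_0$,
\begin{equation}\label{rellich}
I=(1+O(s^\delta))\cE,\qquad R-T=kI-2\cT+O(s^\delta)I .
\end{equation}

Hence $h>0$, and $F:=I/h$ is bounded below by a positive constant. Using (\ref{rellich}) to eliminate $T$, and then $R/h\geq F^2$, we find
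\[
\dot F=\frac{R+T}h-2F^2+kF+O(s^\delta)F\geq\frac{2\cT}h-Cs^\delta F .
\]
So $F$ is bounded on $(0,s_0]$, and $\cT/h$ is integrable there with respect to $ds/s$. Since $s(\cT/h)'=T/h+O(\cT/h)$ and $\cT/h\geq0$, the function $T/h$ is integrable too. By (\ref{rellich}) again,
\[
F(F-k)\leq(R-kI)/h\leq T/h+Cs^\delta ,
\]
so $(F-k)_+$ is integrable. Finally
\[
s\frac d{ds}\log(s^{-k}h)=2(F-k)+O(s),
\]
and therefore $s^{-k}h$ has a limit $\Gamma(u)\in(0,\infty]$.

Now $\int_{\{d<\ep\}}u^2\,{\rm d}vol=\int_0^sh(x)x^{1-2\gamma}dx$, where $s^{1-\gamma}=(1-\gamma)\ep$, and $k+2-2\gamma=2(1-\gamma)(1+\nu)$. Inserting this in (\ref{B}) gives the formula for $B(u)$. By Theorem \ref{thm:decay}, $\Gamma(u)$ is finite.
\end{proof}

Lemma \ref{lem:hardy} and Theorems \ref{thm:limit} and \ref{thm:positive} give the following. The upper bound was obtained in \cite{M1} for $\gamma<1/N$, and the expansion in \cite{M1,M2} for the disc.

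\begin{corollary}\label{cor:model}
For every bounded $C^2$ domain, every $\gamma\in[0,1)$ and every $n$,
\[
\lambda_{n,\ep}-\lambda_n=(c_n+o(1))\,\ep^{(1+(N-2)\gamma)/(1-\gamma)}\quad\text{with }c_n>0 .
\]
The $c_n$ belonging to one eigenvalue are the eigenvalues of $k(1-\gamma)^{2/c}\,\Gamma$ on its eigenspace.
\end{corollary}

\section{The Rotationally Invariant Case}\label{sec:rot}

It remains to show that Theorem \ref{thm:main} is optimal. The examples come from reversing the inequality in (\ref{adm}).

\begin{lemma}\label{lem:alt}
If $\Lambda>1$ is not admissible for $s$, there is a smooth function $\theta$ on a neighbourhood of $[s,\infty)$ such that
\[
0<\theta\leq\sup\theta<\pi/2,\qquad\theta'>0,\qquad\theta'^2\geq G(x,\theta),
\]
and $\theta'$ is a constant multiple of $x^{-2}$ for large $x$.
\end{lemma}

\begin{proof}
For $0<\eta<1$ let $\theta_\eta$ solve
\[
\theta'=\Big(\tfrac12\big(G+\sqrt{G^2+\eta^2}\big)\Big)^{1/2},\qquad\theta(s)=\eta .
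\]
Then $G_+<\theta_\eta'^2\leq G_++\eta/2$. Suppose that for some $\eta$ and some $X>s$ we have $\theta_\eta(X)<\pi/2$ and $G(X,\theta_\eta(X))<0$. Keep $\theta_\eta$ up to $X$, and continue it smoothly with positive derivative of the required form and very small total increase. Since $G$ decreases in $x$, we have $G(x,\theta(x))<0$ for $x\geq X$, and we are done.

Otherwise $\bar\theta_\eta:=\min(\theta_\eta,\pi/2)$ satisfies $G(x,\bar\theta_\eta)\geq0$ on $[s,\infty)$ for every $\eta$. These functions are uniformly Lipschitz. A locally uniform limit as $\eta\to0$ satisfies $\theta(s)=0$, $G(x,\theta)\geq0$ and $\theta'^2\leq G$. Extend it by zero to $(0,s)$, where $G(x,0)\geq G(s,0)\geq0$. This shows that $\Lambda$ is admissible, contrary to assumption.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $c,\ep>0$ and $n\geq1$. Let $a,\lambda\geq0$ with $E:=\lambda+a>0$, and let $1<\Lambda<\Phi_c(\ep\sqrt E)$. There is a smooth surface with discrete spectrum which satisfies (\ref{HI}), with $d$ the distance to the boundary, and for which
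\[
\lambda_n=\lambda,\qquad\lambda_{n,\ep}+a\geq\Lambda(\lambda_n+a).
\]
It consists of $n$ copies of a connected surface.
\end{theorem}

\begin{proof}
It suffices to treat $n=1$, and by scaling we may assume that $E=1$ and $\ep=s$. Take $\theta$ from Lemma \ref{lem:alt} and define
\[
b:=-\frac{\theta''+(\Lambda-\nu^2x^{-2})\sin\theta\cos\theta}{\theta'},\qquad\cL g:=-g''-bg' .
\]
Then $b\to-\infty$ as $x\to\infty$. Direct calculation gives
\begin{align*}
\cL\sin\theta&=(\theta'^2-G+\Lambda-1)\sin\theta\geq(\Lambda-1)\sin\theta,\\
\cL\cos\theta&=(\theta'^2-G+\nu^2x^{-2}-1)\cos\theta\geq(\nu^2x^{-2}-1)\cos\theta .
\end{align*}
Extend $w:=\cos\theta$ from $[s,\infty)$ to a smooth function on $(0,\infty)$, with $w'<0$, which is a multiple of $x^{-\nu}$ near $0$. The inequality $\cL w\geq(\nu^2x^{-2}-1)w$ is then a pointwise lower bound on $b$, and near $0$ it is satisfied by $b=(1+2\nu)/x$. By a partition of unity we can extend $b$ smoothly from $[s,\infty)$ to $(0,\infty)$ so that it satisfies this bound and equals $(1+2\nu)/x$ near $0$.

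Put $\rho:=\exp\int b$. By (\ref{jacobi}), for $g\in C_c^\infty(0,\infty)$,
\begin{equation}\label{two}
\int(g'^2+g^2)\rho\geq\nu^2\int\frac{g^2}{x^2}\rho,
\qquad
\int(g'^2+g^2)\rho\geq\Lambda\int g^2\rho\ \text{ if }{\rm supp}\,g\subset(s,\infty).
\end{equation}
The weight $\rho$ is integrable and is a multiple of $x^{1+2\nu}$ near $0$. Cutting off the constant function therefore shows that $\inf\int g'^2\rho/\int g^2\rho=0$.

Let $v$ solve $(\rho v')'=\lambda\rho v$ with $v(1)=1$ and $v'(1)=0$, so that $v\geq1$. Put $m:=\rho v^2$ and
\[
\Omega:=(0,\infty)\times S^1,\qquad\text{with metric}\quad dx^2+m(x)^2d\omega^2 .
\]
The distance to the boundary is $x$. If $g=vf$ then by (\ref{jacobi})
\[
\int f^2m=\int g^2\rho,\qquad\int f'^2m=\int(g'^2+\lambda g^2)\rho .
\]
Angular derivatives only increase the form. Hence $\lambda_1=\lambda$, and (\ref{two}) gives both (\ref{HI}) and $\lambda_{1,s}+a\geq\Lambda$.

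Finally, if $g$ is supported in $(X,\infty)$ with $X$ large, then $\int|b|g^2\rho=2\int gg'\rho$, and so $\int g'^2\rho\geq\frac14\inf_{x>X}b^2\int g^2\rho$. This estimate at infinity, (\ref{HI}) at $0$, and Rellich's theorem show that the resolvent is compact.
\end{proof}

\begin{remark}
In contrast to Theorem \ref{thm:euclid}, on a general manifold one cannot take $c$ in (\ref{old}) to be merely the infimum of the constants in (\ref{HI}). Take the surface above with $m=x^{1+2\nu}\log(1/x)$ near $0$ and $m=e^{-x^3}$ for large $x$, and put $b=m'/m$. Let $w>0$ equal $x^{-\nu}$ near $0$ and be constant for large $x$. Then $\cL w/w=(\nu^2-\nu/\log(1/x))x^{-2}$ near $0$, so (\ref{HI}) holds for every constant greater than $1/\nu$. However $\lambda_1=0$, while the Cauchy--Schwarz inequality gives
\[
\frac1{\lambda_{1,\ep}}\leq\int_\ep^\infty m(x)\int_\ep^x\frac{dy}{m(y)}\,dx\leq\frac{C\ep^{-2\nu}}{\log(1/\ep)} .
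\]
\end{remark}

\begin{thebibliography}{99}
\bibitem{AFHL} L. Abatangelo, V. Felli, L. Hillairet and C. L\'ena, Spectral stability under removal of small capacity sets and applications to Aharonov--Bohm operators, arXiv:1611.06750.
\bibitem{Ag} S. Agmon, On positivity and decay of solutions of second order elliptic equations on Riemannian manifolds, in {\em Methods of Functional Analysis and Theory of Elliptic Equations}, Liguori, Naples, 1983, 19--52.
\bibitem{An} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, {\em J. London Math. Soc.} (2) 34 (1986), 274--290.
\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, {\em J. Math. Pures Appl.} 36 (1957), 235--249.
\bibitem{Ba} G. Barbatis, Boundary decay estimates for solutions of fourth-order elliptic equations, arXiv:math/0404529.
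\bibitem{CGI} B. Colbois, A. Girouard and M. Iversen, Uniform stability of the Dirichlet spectrum for rough outer perturbations, arXiv:1206.2616.
\bibitem{Co} G. Courtois, Spectrum of manifolds with holes, {\em J. Funct. Anal.} 134 (1995), 194--221.
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, {\em Schr\"odinger Operators}, Springer, 1987.
\bibitem{DM} G. David and S. Mayboroda, Approximation of Green functions and domains with uniformly rectifiable boundaries of all dimensions, arXiv:2010.09793.
\bibitem{D93} E. B. Davies, Eigenvalue stability bounds via weighted Sobolev spaces, {\em Math. Z.} 214 (1993), 357--371.
\bibitem{RMFB} E. B. Davies, Two-dimensional Riemannian manifolds with fractal boundaries, {\em J. London Math. Soc.} (2) 49 (1994).
\bibitem{SBEO} E. B. Davies, Sharp boundary estimates for elliptic operators, {\em Math. Proc. Cambridge Philos. Soc.} 129 (2000); arXiv:math/9809171.
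\bibitem{GL} N. Garofalo and F.-H. Lin, Monotonicity properties of variational integrals, $A_p$ weights and unique continuation, {\em Indiana Univ. Math. J.} 35 (1986), 245--268.
\bibitem{M1} C. Mason, Perturbation of domain: singular Riemannian metrics, {\em Proc. London Math. Soc.} (3) 84 (2002); arXiv:math/0009188.
\bibitem{M2} C. Mason, Perturbation of domain: ordinary differential equations, arXiv:math/0009189.
\bibitem{P97} M. M. H. Pang, Approximation of ground state eigenvalues and eigenfunctions of Dirichlet Laplacians, {\em Bull. London Math. Soc.} 29 (1997).
\end{thebibliography}

\end{document}
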